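\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{problem}
\declaretheorem[sibling=theorem]{question}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\title{A rank bound for Weyl--Heisenberg fiducial vectors}
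\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fiducial vector for an abelian group $A$ of order $d$ is a unit vector whose orbit under the Weyl--Heisenberg group of $A$ spans $d^2$ equiangular lines. The only non-cyclic group known to have one is $\ZZ_2^3$, and it is an open problem whether there are others, such as $\F_p^n$ with $p$ odd and $n\ge 2$. We prove that the Sylow $p$-subgroup of $A$ is cyclic whenever some fiducial vector has good reduction at $p$, meaning that its overlap function lies in a self-dual Hopf order. For non-cyclic $p$-groups, this excludes all fiducial vectors with a $p$-integral projector. If $p$ is odd, it also excludes almost flat fiducial vectors with algebraic integer ratios, the kind that Stark units produce for cyclic groups. We do not prove that good reduction is automatic, so the general problem remains open. Without any hypothesis on reduction, we show that $\ZZ_2^n\times B$ has no fiducial vector if $2^n>4|B|+4$.
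\end{abstract}

\section{Introduction}
In what follows, $A$ is a finite abelian group of order $d$ with character group $\widehat A$, and the group $V=A\times\widehat A$ is written additively. For $u=(a,\xi)$ in $V$, the \emph{displacement operator} $D_u$ acts on $\CC^A$ by $(D_uf)(x)=\xi(x-a)f(x-a)$. These operators generate the Weyl--Heisenberg group of $A$. A unit vector $\psi$ in $\CC^A$ is a \emph{fiducial vector} for $A$ if
\begin{equation}\label{eq:fiducial}
|\langle\psi,D_u\psi\rangle|^2=\frac1{d+1}\qquad\text{for all }u\neq0 .
\end{equation}
The vectors $D_u\psi$ then span $d^2$ equiangular lines, the largest number possible in $\CC^d$. Such a set of lines is called a SIC. The systematic study of SICs began with Zauner~\cite{Zauner} and Renes, Blume-Kohout, Scott and Caves~\cite{RBSC}, who conjectured that every cyclic group has a fiducial vector.

Fiducial vectors for cyclic groups have a rich arithmetic. Appleby, Flammia, McConnell and Yard~\cite{AFMY} related them to ray class fields of real quadratic fields and to units in those fields. Appleby, Bengtsson, Grassl, Harrison and McConnell~\cite{ABGHM} built fiducial vectors from Stark units in a number of prime dimensions. Their vectors are \emph{almost flat}, which means that $|\psi(x)|$ is constant for $x\ne0$. For recent work on algebraicity and integrality, see~\cite{RW,VO}.

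Much less is known for non-cyclic groups. Hoggar~\cite{Hoggar} found $64$ equiangular lines in $\CC^8$. They come from the fiducial vector
\begin{equation}\label{eq:hoggar}
(-1+2i,1,1,1,1,1,1,1)/\sqrt{12}
\end{equation}
for $\ZZ_2^3$. Godsil and Roy~\cite{GR} proved that $\ZZ_2^n$ has a fiducial vector only for $n=1$ and $n=3$. No other non-cyclic example has been found.

\begin{problem}\label{prob:main}
Is $\ZZ_2^3$ the only non-cyclic abelian group with a fiducial vector?
\end{problem}

The case $A=\F_p^n$ is of particular interest, because the Weyl--Heisenberg group is then the Pauli group of $n$ qudits. Its fiducial vectors are the states that attain the standard upper bound on non-stabilizerness, see~\cite{Damski}. The value that Knipfer, Roman, Matcheva and Matchev~\cite{Knipfer} propose for the two-qudit maximum would imply that $\F_p^2$ has no fiducial vector. For $p=2$, the displacement operators are multiples of Hermitian matrices, so that~\eqref{eq:fiducial} determines each overlap $\langle\psi,D_u\psi\rangle$ up to sign. For groups of odd order, it leaves a whole circle of possible values. We are not aware of any earlier obstruction that distinguishes non-cyclic from cyclic groups of odd order.

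\paragraph{Our Results.}
We give such an obstruction. It is $p$-adic, and it applies to all abelian groups and all primes. It does not solve Problem~\ref{prob:main} in full, since it requires an integrality hypothesis on $\psi$, which we now describe.

Let $p$ be a prime divisor of $d$, and let $\ord\colon\CC\to\mathbb R\cup\{\infty\}$ be any extension of the $p$-adic valuation of $\QQ$. Write $\OO$ for its valuation ring and $k$ for the residue field, which is algebraically closed of characteristic $p$. The displacement operators satisfy
\begin{equation}\label{eq:cocycle}
D_uD_w=\sigma(u,w)\,D_{u+w}
\end{equation}
with the bicharacter $\sigma((a,\xi),(a',\xi'))=\xi(a')$. We also allow any rescaling of the $D_u$ by phases for which $\sigma$ remains a bicharacter, such as the symmetric normalization used when $d$ is odd.

\begin{definition}\label{def:model}
A \emph{model} is a unital $\OO$-subalgebra $R$ of $\CC^V$, finitely generated as an $\OO$-module, such that
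\begin{enumerate}
\item[(M1)] the function $(u,w)\mapsto f(u+w)$ lies in $R\otimes R$ for all $f$ in $R$,
\item[(M2)] $\sigma$ lies in $R\otimes R$, and
\item[(M3)] $\frac1d\sum_{u\in V}f(u)$ lies in $\OO$ for all $f$ in $R$.
\end{enumerate}
A fiducial vector $\psi$ has \emph{good reduction at $p$} if, for some choice of $\ord$ and of the phases, the function $u\mapsto\langle\psi,D_u\psi\rangle$ lies in a model.
\end{definition}

\begin{restatable}{theorem}{rankBound}\label{thm:main}
Let $p$ be a prime divisor of $|A|$. If some fiducial vector for $A$ has good reduction at $p$, then the Sylow $p$-subgroup of $A$ is cyclic.
\end{restatable}

Each model turns Theorem~\ref{thm:main} into an explicit non-existence statement. The simplest one gives the next two corollaries.

\begin{restatable}{corollary}{integralCor}\label{cor:integral}
Let $\psi$ be a fiducial vector for $A$. If all products $\psi(x)\overline{\psi(y)}$ lie in $\OO$, then the Sylow $p$-subgroup of $A$ is cyclic.
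\end{restatable}

\begin{restatable}{corollary}{flatCor}\label{cor:flat}
Let $A$ be a non-cyclic $p$-group with $p$ odd. There is no almost flat fiducial vector $\psi$ for $A$ such that the ratios $\psi(x)/\psi(y)$ with $y\neq0$ are algebraic integers.
\end{restatable}

Hence the form of the vectors in~\cite{ABGHM} cannot occur for $\F_p^n$ with $p$ odd and $n\ge2$. For $A=\F_q$, Stickelberger's theorem provides a whole interval of models, and we obtain a bound on the valuations of the interpolation coefficients of $\psi$ (Corollary~\ref{cor:digits}). Our last result needs no integrality hypothesis. It extends the bound $n\le3$ of Godsil and Roy to groups with an arbitrary second factor.

\begin{restatable}{theorem}{qubitBound}\label{thm:qubits}
Let $B$ be a finite abelian group. If $\ZZ_2^n\times B$ has a fiducial vector, then $2^n\le4|B|+4$.
\end{restatable}

\begin{remark}
The vector~\eqref{eq:hoggar} attains equality in Theorem~\ref{thm:qubits}. It also shows that Corollary~\ref{cor:flat} is false for $p=2$, and that the hypothesis of Theorem~\ref{thm:main} cannot be dropped for $p=2$.
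\end{remark}

\begin{remark}
Radchenko and Wheeler~\cite{RW} apply valuation bounds to a related overdetermined system, the equations of finite quantum dilogarithms, in order to prove algebraicity. Here we study the derivatives of the equations after reduction at a prime dividing $d$.
\end{remark}

We end with the question that separates Theorem~\ref{thm:main} from a solution of Problem~\ref{prob:main} for all groups of order prime to $6$ (Question~\ref{q:good}).

\section{Rank Bound}
The reduction of a model is the coordinate ring of a self-dual finite group scheme over $k$. Its Lie algebra has dimension at least the $p$-rank of $A$. We differentiate~\eqref{eq:fiducial} along this Lie algebra. Since $\psi\psi^*$ has rank one, the resulting identities force any two directions to be proportional.

\subsection{Symbols and the Symplectic Fourier Transformation}
For $f$ in $\CC^V$, put $\int f=\frac1d\sum_u f(u)$. Let $\Delta$ be the function that equals $d$ at zero and vanishes elsewhere, so that $\tr D_u=\Delta(u)$. The bicharacter $\omega(u,w)=\sigma(u,w)/\sigma(w,u)$ is alternating and non-degenerate, and
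\begin{equation}\label{eq:weyl}
D_w^{-1}D_uD_w=\omega(u,w)\,D_u .
\end{equation}
The \emph{symplectic Fourier transformation} is defined by
\[
(\FT f)(w)=\frac1d\sum_{u\in V}f(u)\,\omega(u,w).
\]
It is an involution, and it exchanges $1$ and $\Delta$. To an operator $M$ on $\CC^A$ we attach two \emph{symbols},
\[
\alpha_M(u)=\tr(D_u^{-1}M)\qquad\text{and}\qquad\beta_M(u)=\tr(D_uM).
\]
They are related by $\alpha_M(u)=\sigma(u,u)\beta_M(-u)$, and $\alpha_I=\beta_I=\Delta$. Both symbol maps are bijective, because the $D_u$ form an orthogonal basis:
\begin{equation}\label{eq:expansion}
M=\frac1d\sum_{u\in V}\alpha_M(u)\,D_u .
\end{equation}
Let $\psi$ be a fiducial vector and $\rho=\psi\psi^*$. Then $\beta_\rho(u)=\langle\psi,D_u\psi\rangle$, and~\eqref{eq:fiducial} reads
\begin{equation}\label{eq:product}
\alpha_\rho\,\beta_\rho=\frac{1+\Delta}{d+1}.
\end{equation}

\begin{lemma}\label{lem:exact}
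For all $u$ and $w$ in $V$ and all operators $X$ and $Y$, we have
\begin{align}
\alpha_{D_w^{-1}\rho}(u)\,\beta_{\rho D_w}(u)&=\frac{1+\Delta(u+w)}{d+1},\label{eq:shift}\\
\FT\big(\alpha_{X\rho}\,\beta_{\rho Y}\big)&=\alpha_{X\rho Y}\,\beta_\rho .\label{eq:swap}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:cocycle}, the factors on the left of~\eqref{eq:shift} are $\sigma(w,u)^{-1}\alpha_\rho(u+w)$ and $\sigma(w,u)\beta_\rho(u+w)$. Thus~\eqref{eq:shift} follows from~\eqref{eq:product}.

By~\eqref{eq:weyl} and~\eqref{eq:expansion}, we have $\FT(\alpha_M\beta_N)(w)=\tr(D_w^{-1}MD_wN)$ for all $M$ and $N$. For $M=X\psi\psi^*$ and $N=\psi\psi^*Y$, this trace is the product of the scalars $\psi^*YD_w^{-1}X\psi=\alpha_{X\rho Y}(w)$ and $\psi^*D_w\psi=\beta_\rho(w)$.
\end{proof}

\subsection{Models and Their Reductions}
Fix a model $R$. Finitely generated torsion-free modules over a valuation ring are free. Hence $R$ is free, and $R^{\otimes m}$ is a ring of functions on $V^m$. These functions take values in $\OO$, as $R$ is integral over $\OO$.

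By (M1), the rings $R^{\otimes m}$ are stable under substituting integer linear combinations of variables for the arguments. Negative coefficients are allowed because $V$ is finite. With (M2), this gives $\omega\in R\otimes R$. Since $\omega$ is non-degenerate, $R$ spans $\CC^V$ and has rank $d^2$. By (M3), applying $\int$ to one variable maps $R^{\otimes m}$ to $R^{\otimes(m-1)}$. In particular, $\FT R=R$ and $\Delta=\FT1\in R$. Define
\[
\Lambda=\{M:\alpha_M\in R\}=\{M:\beta_M\in R\}.
\]

\begin{lemma}\label{lem:order}
The maps $w\mapsto D_w$ and $w\mapsto D_w^{-1}$ lie in $R\otimes\Lambda$. Moreover, $\Lambda=\End_\OO(L)$ for a free $\OO$-submodule $L$ of $\CC^A$ of rank $d$.
\end{lemma}
\begin{proof}
The first claim holds because $\alpha_{D_w}(u)$ and $\beta_{D_w^{-1}}(u)$ are both equal to $\Delta(u-w)$. Next, $\Lambda$ contains $I$, and it is closed under multiplication since
\[
\alpha_{MN}(u)=\frac1d\sum_{w\in V}\alpha_M(w)\,\alpha_N(u-w)\,\sigma(w,u-w).
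\]
The module $L=\Lambda\,\OO^A$ is finitely generated and spans $\CC^A$. Hence it is free of rank $d$, and $\Lambda\subseteq\End_\OO(L)$. Conversely, write $D_u=\sum_if_i(u)M_i$ with $f_i$ in $R$ and $M_i$ in $\Lambda$. If $M\in\End_\OO(L)$, then every $\tr(M_iM)$ is in $\OO$. So $\beta_M=\sum_i\tr(M_iM)f_i$ is in $R$.
\end{proof}

Put $\bar R=R\otimes_\OO k$ and $\bar\Lambda=\Lambda\otimes_\OO k\cong M_d(k)$. The symbol maps induce $k$-linear bijections $\bar\Lambda\to\bar R$. The operators $\int$ and $\FT$, evaluation at zero, and the substitutions above all pass to the reduction. We keep the same notation for them.

The ring $\bar R$ is the coordinate ring of a finite commutative group scheme $G$ over $k$. Its Lie algebra $\g$ consists of the linear maps $\theta\colon\bar R\to k$ such that
\[
\theta(fg)=\theta(f)\,g(0)+f(0)\,\theta(g).
\]
We use three standard facts on finite commutative group schemes over a perfect field of characteristic $p$, see~\cite[Chapter II]{Demazure}. Multiplication by $p$ is the composition of the Frobenius $G\to G^{(p)}$ and the Verschiebung $G^{(p)}\to G$. The kernel of the Frobenius has order $p^{\dim\g}$. The Verschiebung is dual to the Frobenius of the Cartier dual $G^\vee$.

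\begin{lemma}\label{lem:lie}
The $p$-rank of $A$ is at most $\dim\g$.
\end{lemma}
\begin{proof}
The bicharacter $\omega$ defines a homomorphism $G\to G^\vee$. On coordinate rings, it sends a linear form on $\bar R$ to the result of applying that form to the first variable of $\omega$. The form $g\mapsto\int fg$ is sent to $\FT f$. So this map is surjective, hence bijective, and $G\cong G^\vee$.

Since $G$ and $G^{(p)}$ have the same order, so do the kernel and the cokernel of the Verschiebung. The cokernel is dual to the Frobenius kernel of $G^\vee\cong G$, and therefore has order $p^{\dim\g}$. It follows that the kernel $G[p]$ of multiplication by $p$ has order at most $p^{2\dim\g}$.

Let $J$ be the ideal of $R$ generated by the functions $u\mapsto f(pu)-f(0)$ with $f$ in $R$. The coordinate ring of $G[p]$ is $(R/J)\otimes k$. Restriction to $V[p]$ maps $R/J$ onto a free $\OO$-module of rank $|V[p]|$. Hence $|A[p]|^2=|V[p]|\le p^{2\dim\g}$.
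\end{proof}

\subsection{Infinitesimal Displacements}
For $\theta$ in $\g$, write $\theta_w$ for $\theta$ applied to the variable $w$. Define a derivation $\partial_\theta$ of $\bar R$ and a matrix $Z_\theta$ in $\bar\Lambda$ by
\[
(\partial_\theta f)(u)=\theta_w\,f(u+w)\qquad\text{and}\qquad Z_\theta=\theta_w\,D_w .
\]
We have $(\partial_\theta f)(0)=\theta(f)$. As $D_0=I$, the Leibniz rule gives $\theta_wD_w^{-1}=-Z_\theta$. Every $f$ in $\bar R$ satisfies $f\Delta=f(0)\Delta$. Differentiating this identity yields
\begin{equation}\label{eq:socle}
f\,\partial_\theta\Delta=f(0)\,\partial_\theta\Delta-\theta(f)\,\Delta .
\end{equation}

\begin{lemma}\label{lem:Z}
Let $\theta$ be an element of $\g$.
\begin{enumerate}
\item[(i)] We have $\beta_{Z_\theta}=\partial_\theta\Delta$ and $\alpha_{Z_\theta}=-\partial_\theta\Delta$.
\item[(ii)] Let $d\ge3$ and $c\in k$. If $N=Z_\theta-cI$ has rank at most one and $N^2=0$, then $\theta=0$.
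\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\theta_w$ to $\beta_{D_w}(u)=\sigma(u,w)\Delta(u+w)$ gives $\beta_{Z_\theta}=g\Delta+\partial_\theta\Delta$, where $g(u)=\theta_w\sigma(u,w)$. Since $g(0)=\theta(1)=0$, we have $g\Delta=0$. The second formula in (i) follows in the same way from $\alpha_{D_w^{-1}}(u)=\sigma(w,u)^{-1}\Delta(u+w)$.

For (ii), put $h(u)=\theta_w\,\omega(w,u)$. Applying $\theta_w$ to $D_u^{-1}D_wD_u=\omega(w,u)D_w$ shows that $N$ and $N+hI$ are conjugate in $M_d(\bar R)$. If $N=0$, this gives $h=0$. Otherwise, choose a basis in which the only non-zero entry of $N$ is a one in position $(1,2)$. All $2\times2$ minors of $N$ vanish, and hence so do those of $N+hI$. The minor with rows $1,3$ and columns $2,3$ equals $h$, so again $h=0$.

Finally, $\omega(u,w)=\omega(w,u)^{-1}$ implies that $\theta(\FT f)=-\int fh=0$ for all $f$ in $\bar R$. As $\FT$ is bijective, $\theta=0$.
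\end{proof}

\subsection{Rank Bound}
The following proposition is the main step.

\begin{proposition}\label{prop:dim}
Let $d\ge4$ be divisible by $p$. If $\psi$ is a fiducial vector with $\rho\in\Lambda$, then $\dim\g\le1$.
\end{proposition}
\begin{proof}
We work in $\bar R$ and $\bar\Lambda\cong M_d(k)$. The reduction of $\rho$ is an idempotent of rank one, because it has trace one and its $2\times2$ minors vanish. Since $d=0$ in $k$, we have $\Delta^2=0$, and~\eqref{eq:product} becomes $\alpha_\rho\beta_\rho=1+\Delta$. Thus $\alpha_\rho$ and $\beta_\rho$ are units of $\bar R$. Both take the value one at zero.

For $\theta$ in $\g$, put $N_\theta=Z_\theta-\tr(Z_\theta\rho)I$. This matrix depends linearly on $\theta$, and it satisfies $\tr(N_\theta\rho)=0$ and $\rho N_\theta\rho=0$. By Lemma~\ref{lem:order}, both factors in~\eqref{eq:shift} lie in $R\otimes R$. Reducing that identity and applying $\theta_w$, we find that
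\begin{equation}\label{eq:tangent}
\alpha_\rho\,\beta_{\rho N_\theta}-\alpha_{N_\theta\rho}\,\beta_\rho=\partial_\theta\Delta .
\end{equation}
Here we have replaced $Z_\theta$ by $N_\theta$, which does not change the left-hand side.

\paragraph{Step 1: if $\theta\ne0$, then $N_\theta\rho\ne0$ and $\rho N_\theta\ne0$.}
Write $N=N_\theta$ and suppose that $N\rho=0$. By~\eqref{eq:tangent} and~\eqref{eq:socle},
\[
\beta_{\rho N}=\alpha_\rho^{-1}\,\partial_\theta\Delta\in\partial_\theta\Delta+k\Delta .
\]
Lemma~\ref{lem:Z}(i) then gives $\rho N=N+cI$ for some $c$ in $k$. Multiplying by $\rho$ on the right shows that $c=0$. So $N=\rho N$ has rank at most one, and $N^2=N\rho N=0$. By Lemma~\ref{lem:Z}(ii), $\theta=0$.

If instead $\rho N=0$, then $\alpha_{N\rho}=-\beta_\rho^{-1}\partial_\theta\Delta$. As before, this gives $N\rho=N+cI$, and multiplying by $\rho$ on the left shows that $c=0$. Again $N$ has rank at most one and square zero, so $\theta=0$.

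\paragraph{Step 2: a relation between two directions.}
Let $\theta$ and $\theta'$ be non-zero elements of $\g$, with matrices $N=N_\theta$ and $N'=N_{\theta'}$. The elements $a=\alpha_{N\rho}/\alpha_\rho$ and $a'=\alpha_{N'\rho}/\alpha_\rho$ of $\bar R$ vanish at zero. Multiplying~\eqref{eq:tangent} by $a'$ and using~\eqref{eq:socle}, we obtain
\[
\alpha_{N'\rho}\,\beta_{\rho N}=aa'\,\alpha_\rho\beta_\rho-\theta(a')\,\Delta .
\]
The first term on the right is symmetric in $\theta$ and $\theta'$. Hence, for $c=\theta'(a)-\theta(a')$,
\[
\alpha_{N'\rho}\,\beta_{\rho N}-\alpha_{N\rho}\,\beta_{\rho N'}=c\,\Delta .
\]
Now apply $\FT$. Identity~\eqref{eq:swap} holds for lifts of $N$ and $N'$ to $\Lambda$, so it holds after reduction. Since $\FT\Delta=1$, we get
\[
\alpha_{N'\rho N-N\rho N'}\,\beta_\rho=c .
\]
On the other hand, $\alpha_{\rho-I}\,\beta_\rho=1+\Delta-\Delta\beta_\rho=1$. As $\beta_\rho$ is a unit and the symbol map is injective, it follows that
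\begin{equation}\label{eq:key}
N'\rho N-N\rho N'=c\,(\rho-I).
\end{equation}

\paragraph{Step 3: comparing ranks.}
The left-hand side of~\eqref{eq:key} has rank at most two, whereas $\rho-I$ has rank $d-1\ge3$. Therefore $c=0$. Write $\rho=xy$ with a column vector $x$ and a row vector $y$. Then
\[
(N'x)(yN)=(Nx)(yN'),
\]
and all four factors are non-zero by Step 1. Hence $N'x=\lambda Nx$ for some $\lambda$ in $k$. This means that $N_{\theta'-\lambda\theta}\,\rho=0$, so $\theta'=\lambda\theta$ by Step 1.
\end{proof}

\rankBound*
\begin{proof}
Groups of order at most three are cyclic, so we may assume that $d\ge4$. Good reduction means that $\beta_\rho$ lies in a model $R$, that is, $\rho\in\Lambda$. By Lemma~\ref{lem:lie} and Proposition~\ref{prop:dim}, the $p$-rank of $A$ is at most one.
\end{proof}

\section{Fiducial Vectors with Integral Coordinates}\label{sec:standard}
From now on, the operators $D_u$ are not rescaled. For a matrix $M$ indexed by $A$, we then have
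\begin{equation}\label{eq:beta}
\beta_M(a,\xi)=\sum_{x\in A}\xi(x)\,M_{x,x+a}.
\end{equation}

\integralCor*
\begin{proof}
For $b$ and $x$ in $A$, let $f_{b,x}(a,\xi)$ be equal to $\xi(x)$ if $a=b$ and to zero otherwise. Let $R$ be the $\OO$-span of these functions. It is closed under multiplication and contains $1=\sum_bf_{b,0}$. Conditions (M1) and (M2) follow from
\[
f_{b,x}(u+w)=\sum_{c\in A}f_{c,x}(u)\,f_{b-c,x}(w)\qquad\text{and}\qquad
\sigma(u,w)=\sum_{b,x\in A}f_{b,x}(u)\,f_{x,0}(w).
\]
Condition (M3) holds because $\int f_{b,x}$ is one for $x=0$ and zero otherwise. So $R$ is a model. By~\eqref{eq:beta} it contains $\beta_\rho$, and Theorem~\ref{thm:main} applies.
\end{proof}

For almost flat vectors, the freedom to choose the valuation takes care of the normalizing factor.

\begin{lemma}\label{lem:flat}
Let $p$ be an odd prime divisor of $d$, and suppose that $d+1$ is not a square. Let $\psi$ be an almost flat fiducial vector whose ratios $\psi(x)/\psi(y)$ with $y\ne0$ are algebraic integers. Then $\ord$ can be chosen so that all entries of $\rho$ lie in $\OO$.
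\end{lemma}
\begin{proof}
Fix $y\ne0$. For a non-trivial character $\xi$, we have $\beta_\rho(0,\xi)=|\psi(0)|^2-|\psi(y)|^2$. By~\eqref{eq:fiducial}, this real number is $1/r$ with $r^2=d+1$. Since $\psi$ is a unit vector, $1/r+d\,|\psi(y)|^2=1$, and so
\[
|\psi(y)|^2=\frac1{r(r+1)}.
\]
The prime $p$ splits in the quadratic field $\QQ(r)$, and $r\equiv1$ modulo one of the two primes above it. Let $\ord$ extend the valuation at that prime. Then $r(r+1)$ reduces to $2$, so $|\psi(y)|^2$ is a unit of $\OO$. Every entry of $\rho$ is $|\psi(y)|^2$ times an algebraic integer.
\end{proof}

\flatCor*
\begin{proof}
We have $d=p^n$ with $n\ge2$. If $d+1=r^2$ for a positive integer $r$, then $r-1$ and $r+1$ are powers of $p$, which forces $d=3$. Hence $d+1$ is not a square. The result follows from Lemma~\ref{lem:flat} and Corollary~\ref{cor:integral}.
\end{proof}

\begin{remark}\label{rem:examples}
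Good reduction does occur for cyclic groups. The fiducial vector $(0,1,-1)/\sqrt2$ for $\ZZ_3$ has a $3$-integral projector. By Lemma~\ref{lem:flat}, the fiducial vectors in prime dimension built from Stark units in~\cite{ABGHM} have good reduction at $p=d$.
\end{remark}

\section{Fiducial Vectors over $\F_q$}
Let $A=\F_q$ with $q=p^n$. Put $e(x)=\exp(2\pi i\Tr(x)/p)$, where $\Tr$ is the absolute trace, and identify $b$ in $\F_q$ with the character $x\mapsto e(bx)$. Let $\tau\colon\F_q\to\OO$ be the Teichm\"uller lift of an embedding $\F_q\to k$. The functions $\tau^0=1,\tau,\dots,\tau^{q-1}$ form a basis of $\CC^{\F_q}$. Write $\nu(j)$ for the sum of the base-$p$ digits of $j$, divided by $p-1$. Stickelberger's theorem~\cite[Chapter 1]{Lang} gives
\begin{equation}\label{eq:stickelberger}
e(x)=\sum_{j=0}^{q-1}g_j\,\tau(x)^j\qquad\text{with}\qquad\ord g_j=\nu(j).
\end{equation}
For this change-of-basis form, including $j=q-1$, see Beierle and Beyne~\cite[Section 2.3]{BB}. For a rational number $r$ in $[0,1]$ and a function $f=\sum_jc_j\tau^j$, define
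\[
w_r(f)=\min_j\big(\ord c_j-r\,\nu(j)\big)\qquad\text{and}\qquad S_r=\{f:w_r(f)\ge0\}.
\]
The functions $p^{r\nu(j)}\tau^j$ form an $\OO$-basis of $S_r$. The construction of Hopf orders from Gauss sums is due to Tate and Oort~\cite{TO} and Raynaud~\cite{Raynaud}. We verify directly the case that we need.

\begin{lemma}\label{lem:Sr}
The module $S_r$ is a ring. For all $f$ in $S_r$, we have $f(x+y)\in S_r\otimes S_r$ and $\sum_xf(x)\in p^{rn}\OO$. Moreover, $S_r\otimes S_{1-r}$ is a model.
\end{lemma}
\begin{proof}
Define $i\oplus j$ by $\tau^i\tau^j=\tau^{i\oplus j}$. Carries do not increase the digit sum, so $\nu(i\oplus j)\le\nu(i)+\nu(j)$. Hence $S_r$ is a ring.

Comparing the coefficients of $\tau(z)^l$ in $e(z(x+y))=e(zx)e(zy)$ gives
\[
g_l\,\tau(x+y)^l=\sum_{i\oplus j=l}g_ig_j\,\tau(x)^i\tau(y)^j .
\]
By~\eqref{eq:stickelberger}, for $i\oplus j=l$ the coefficient of $\tau(x)^i\tau(y)^j$ in $p^{r\nu(l)}\tau(x+y)^l$ has valuation
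\[
r\big(\nu(i)+\nu(j)\big)+(1-r)\big(\nu(i)+\nu(j)-\nu(l)\big)\ \ge\ r\big(\nu(i)+\nu(j)\big).
\]
This proves the claim on $f(x+y)$. The sum of $\tau^j$ over $\F_q$ is $q$ for $j=0$, it is $q-1$ for $j=q-1$, and it is zero otherwise. Since $\nu(q-1)=n$, the claim on $\sum_xf(x)$ follows.

These facts give (M1) and (M3) for $S_r\otimes S_{1-r}$. Finally, $\sigma((a,b),(a',b'))=e(ba')$. By~\eqref{eq:stickelberger}, this function of $(b,a')$ lies in $S_{1-r}\otimes S_r$, which proves (M2).
\end{proof}

Every unit vector satisfies $\sum_x\psi(x)\overline{\psi(x)}=1$, and hence $w_r(\psi)+w_r(\overline\psi)\le-rn$ by Lemma~\ref{lem:Sr}. A fiducial vector over a field that is not prime can never attain this bound.

\begin{corollary}\label{cor:digits}
If $n\ge2$ and $\psi$ is a fiducial vector for $\F_q$, then
\[
w_r(\psi)+w_r(\overline\psi)<-rn
\]
for every choice of $\ord$ and every rational $r$ in $[0,1]$.
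\end{corollary}
\begin{proof}
Suppose that equality holds. Then $p^{rn}\psi(x)\overline{\psi(x+a)}\,e(bx)$, as a function of $(x,a,b)$, lies in $S_r\otimes S_r\otimes S_{1-r}$. By~\eqref{eq:beta}, its sum over $x$ is $p^{rn}\beta_\rho(a,b)$. Lemma~\ref{lem:Sr} now shows that $\beta_\rho$ lies in the model $S_r\otimes S_{1-r}$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Groups with Many Factors $\ZZ_2$}
On a direct factor $\ZZ_2^n$, the overlaps are determined up to sign. This supplies enough integrality for an unconditional bound.

\qubitBound*
\begin{proof}
Put $N=2^n$, $M=|B|$ and $r=\sqrt{NM+1}$. We may assume that $N>2M$. Write $\CC^A=\CC^N\otimes\CC^M$, and let $\rho_1$ be the partial trace of $\rho$ over the second factor. As $\rho$ has rank one, $\rho_1$ has rank at most $M$.

Let $P\neq I$ be a tensor product of $n$ Hermitian Pauli matrices. Then $P\otimes I$ is a unimodular multiple of some $D_u$ with $u\neq0$, so $\tr(\rho_1P)=\pm1/r$ by~\eqref{eq:fiducial}. Hence
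\[
\rho_1=\frac1N\Big(I+\frac Sr\Big),\qquad\text{where}\quad S=\sum_{P\ne I}\pm P .
\]
The matrix $S$ is Hermitian with entries in $\ZZ[i]$, so its characteristic polynomial has integer coefficients. It has the eigenvalue $-r$ with multiplicity at least $N-M>N/2$. If $r$ were irrational, its conjugate eigenvalue $r$ would have the same multiplicity, which is impossible. Thus $r$ is an odd integer greater than one.

Now $(r-1)(r+1)=NM$, and one of the two factors is congruent to $2$ modulo $4$. So $N/2$ divides the other, and $r+1\ge N/2$. Therefore $NM\ge\frac N2\big(\frac N2-2\big)$, that is, $N\le4M+4$.
\end{proof}

For example, neither $\ZZ_2^n\times\ZZ_3$ nor $\ZZ_2^n\times\ZZ_4$ has a fiducial vector when $n\ge5$.

\section{A Question on Good Reduction}
Good reduction can fail at the primes $2$ and $3$. By Theorem~\ref{thm:main}, the vector~\eqref{eq:hoggar} does not have good reduction at $2$. For $\ZZ_3$, the vector $(0,1,-z)/\sqrt2$ is fiducial whenever $|z|=1$, and its overlaps include $-z/2$ and $-1/(2z)$. For $z=(1+2\sqrt{-2})/3$, one of these two has negative valuation at each prime above $3$. We know of no such example at a larger prime.

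\begin{question}\label{q:good}
Does every fiducial vector for $A$ have good reduction at every prime $p\ge5$ that divides $|A|$?
\end{question}

By Theorem~\ref{thm:main}, a positive answer would solve Problem~\ref{prob:main} for all groups of order prime to $6$, and in particular for $\F_p^n$ with $p\ge5$. Our only evidence is Remark~\ref{rem:examples}. Good reduction implies that the overlaps are units of $\OO$, in agreement with the arithmetic observed in~\cite{AFMY}. We have not been able to prove the converse implication.

\begin{thebibliography}{99}
\bibitem{ABGHM} M.~Appleby, I.~Bengtsson, M.~Grassl, M.~Harrison, and G.~McConnell. SIC-POVMs from Stark units: prime dimensions $n^2+3$. \emph{J. Math. Phys.} 63 (2022), 112205.

\bibitem{AFMY} M.~Appleby, S.~Flammia, G.~McConnell, and J.~Yard. Generating ray class fields of real quadratic fields via complex equiangular lines. \emph{Acta Arith.} 192 (2020), 211--233.

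\bibitem{BB} C.~Beierle and T.~Beyne. A degree bound for planar functions. arXiv preprint, 2024.

\bibitem{Damski} B.~S. Damski, R.~Bistro\'n, D.~Ponterio, J.~Czartowski, and K.~\.Zyczkowski. Product Weyl--Heisenberg covariant mutually unbiased bases and extremal non-stabilizerness. arXiv:2603.15550, 2026.

\bibitem{Demazure} M.~Demazure. \emph{Lectures on $p$-Divisible Groups}. Lecture Notes in Mathematics 302, Springer, 1972.

\bibitem{GR} C.~Godsil and A.~Roy. Equiangular lines, mutually unbiased bases, and spin models. \emph{European J. Combin.} 30 (2009), 246--262.

\bibitem{Hoggar} S.~G. Hoggar. 64 lines from a quaternionic polytope. \emph{Geom. Dedicata} 69 (1998), 287--289.

\bibitem{Knipfer} M.~Knipfer, A.~Roman, K.~Matcheva, and K.~T. Matchev. Analytical landscape of maximal magic for two-qutrit states and beyond. arXiv:2607.07197, 2026.

\bibitem{Lang} S.~Lang. \emph{Cyclotomic Fields I and II}. Graduate Texts in Mathematics 121, Springer, 1990.

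\bibitem{RW} D.~Radchenko and C.~Wheeler. Real quadratic fields and finite quantum dilogarithms I. arXiv:2609.21892, 2026.

\bibitem{Raynaud} M.~Raynaud. Sch\'emas en groupes de type $(p,\dots,p)$. \emph{Bull. Soc. Math. France} 102 (1974), 241--280.

\bibitem{RBSC} J.~M. Renes, R.~Blume-Kohout, A.~J. Scott, and C.~M. Caves. Symmetric informationally complete quantum measurements. \emph{J. Math. Phys.} 45 (2004), 2171--2180.

\bibitem{TO} J.~Tate and F.~Oort. Group schemes of prime order. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 3 (1970), 1--21.

\bibitem{VO} I.~Van Loo and F.~Oggier. On the existence of algebraic equiangular lines. arXiv:2603.09128, 2026.

\bibitem{Zauner} G.~Zauner. Quantum designs: foundations of a noncommutative design theory. \emph{Int. J. Quantum Inf.} 9 (2011), 445--507.
\end{thebibliography}

\end{document}
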